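\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}

\title{Kruskal--Katona-Type Problems via Cuts and Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chao and Yu proved that a graph with $R$ red, $G$ green and $B$ blue edges contains at most $\sqrt{2RGB}$ rainbow triangles. We prove this in two short paragraphs by counting the blue edges across a cut, with no entropy, no map to invert and no case analysis. We also obtain their generalization of the Kruskal--Katona theorem by averaging, and we answer their question on extending the rainbow triangle bound to hypergraphs.
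\end{abstract}

\maketitle

\section{Introduction}

The joints problem, introduced by Chazelle et al.\ \cite{CEGPSSS92}, asks how many points of $\mathbb R^3$ can lie on three non-coplanar lines from a family of given size. In the multijoints problem, the lines are colored with three colors, and the three lines at a joint must have different colors. Yu and Zhao \cite{YZ23} considered configurations whose lines are pairwise intersections of generic planes. Viewing planes as vertices and lines as edges turns the multijoints of such a configuration into the rainbow triangles of an edge-colored graph. Chao and Yu found the sharp constant in the resulting extremal problem.

\begin{theorem}[Chao--Yu {\cite[Theorem 1.1]{CY24}}]\label{thm:RT}
Suppose that every edge of a simple graph has exactly one of the colors red, green and blue, and that these colors are used $R$, $G$ and $B$ times, respectively. Then the number $T$ of rainbow triangles satisfies $T^2\le 2RGB$.
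\end{theorem}

The original proof combines an entropy computation with a separate count of two types of triangles. Chao and Yu \cite{CY24b} later gave a second entropy proof, based on an injection defined in three cases. The simplest earlier proof that we know is the counting proof of Balogh, Bradshaw, Garcia and Lidick\'y \cite{BBGL25}. They use the Cauchy--Schwarz inequality to reduce the theorem to a second moment estimate. To prove that estimate, they interpret the moment as a number of vertex quadruples and map each quadruple to a pair of edges. They then reconstruct the quadruple from its image, treating intersecting and disjoint pairs separately.

Both the reduction and the second moment estimate in our proof are theirs. What we simplify is the proof of the estimate, which is where the sharp constant comes from. Once a green edge is fixed, the blue edges that their map pairs with it all cross one cut. Counting the edges of this cut replaces the quadruples, the map and both cases of the reconstruction. The only thing left to check is that the third vertex of a rainbow triangle is not joined in green to the triangle's green edge.

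The second main result of \cite{CY24} is a generalization of the following theorem. Here $\partial\cA$ consists of the sets obtained by deleting one element from a member of $\cA$.

\begin{theorem}[Lov\'asz {\cite[Exercise 13.31(b)]{Lov93}}]\label{thm:Lovasz}
If $\cA$ is a family of $\binom td$ sets of size $d$, where $t\ge d$ is real, then $|\partial\cA|\ge\binom t{d-1}$.
\end{theorem}

The generalization, stated below as Theorem~\ref{thm:KK}, also contains the $q$-analog due to Chowdhury and Patk\'os \cite{CP10}. We replace its entropy proof by repeated averaging, which makes one of its hypotheses unnecessary. The closest earlier argument is Keevash's proof \cite{Kee08} of Theorem~\ref{thm:Lovasz}.

Finally, Chao and Yu \cite[Question 5.3]{CY24} asked for the best constant in a hypergraph version of Theorem~\ref{thm:RT}. They deduced the constant $6$ from results on joints and suggested that $2$ might suffice. We confirm this.

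\begin{theorem}\label{thm:hyper}
Let $k\ge2$, and consider a simple $k$-uniform hypergraph whose edges are partitioned into $R$ red, $G$ green and $B$ blue edges. The number $J$ of $(k+1)$-sets containing edges of all three colors satisfies $J^2\le 2RGB$.
\end{theorem}

Section~\ref{sec:RT} contains the whole proof of Theorem~\ref{thm:RT}. Section~\ref{sec:KK} treats shadows, and Section~\ref{sec:hyper} proves Theorem~\ref{thm:hyper}. The three sections are independent, and none of them relies on a cited result.

\section{Rainbow triangles}\label{sec:RT}

We write $N_g(v)$ and $N_b(v)$ for the green and blue neighborhoods of a vertex $v$.

\begin{proof}[Proof of Theorem~\ref{thm:RT}]
For each of the $2R$ ordered pairs $(u,v)$ with $uv$ red, let $d(u,v)=|N_g(u)\cap N_b(v)|$. Every rainbow triangle $\Delta$ has a unique labeling $uvx$ with $uv$ red, $ux$ green and $vx$ blue, and we set $d(\Delta)=d(u,v)$. The pair $(u,v)$ arises from exactly $d(u,v)$ triangles, so the Cauchy--Schwarz inequality gives
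\begin{equation}\label{eq:CS}
T^2=\Bigl(\sum_{(u,v)}d(u,v)\Bigr)^2\le 2R\sum_{(u,v)}d(u,v)^2=2R\sum_\Delta d(\Delta).
\end{equation}

Fix a green edge $\ell$, and let $W$ be the set of vertices that form a rainbow triangle with $\ell$. These vertices are joined to $\ell$ in red and blue, so $W$ contains no green neighbor of either end of $\ell$. Hence, in each rainbow triangle $\Delta=uvx$ with $ux=\ell$, the vertex $v\in W$ has at least $d(\Delta)$ blue neighbors outside $W$, namely those in $N_g(u)$. Summing over $v\in W$, we get
\begin{equation}\label{eq:cut}
\sum_{\Delta\supseteq\ell}d(\Delta)\le\#\{\text{blue edges with exactly one end in }W\}\le B.
\end{equation}
There are $G$ choices of $\ell$, so $\sum_\Delta d(\Delta)\le GB$, and \eqref{eq:CS} gives $T^2\le 2RGB$.
\end{proof}

\begin{remark}
The proof shows slightly more: $B$ may be replaced by the size of a maximum cut of the blue graph. It also shows why the extremal example of \cite{YZ23} is tight. In the blowup of a properly $3$-edge-colored $K_4$ with parts of size $N$, every $d(u,v)$ equals $N$, and $W$ is the union of the two parts that miss $\ell$. All three quantities in \eqref{eq:cut} then equal $2N^2$.

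Inequality \eqref{eq:cut} is a colored relative of a familiar fact. In a triangle-free graph, the degrees of the neighbors of a vertex sum to at most the number of edges, because this sum counts the edges of a cut.
\end{remark}

\section{A generalization of Kruskal--Katona}\label{sec:KK}

We start with set systems, where the idea is easiest to see, and then run the same argument in the setting of \cite{CY24}.

\subsection{An averaging proof of Kruskal--Katona}

Keevash \cite{Kee08} bounds the link of every vertex, using one estimate for large degrees and induction for small degrees. We use the same two ingredients but apply both to a single vertex, so no cases arise.

\begin{proof}[Proof of Theorem~\ref{thm:Lovasz}]
Since $d\binom td=(t-d+1)\binom t{d-1}$, we are done unless
\begin{equation}\label{eq:ratio}
d|\cA|\ge(t-d+1)|\partial\cA|.
\end{equation}
We show by induction on $d$ that every nonempty finite family of $d$-sets satisfying \eqref{eq:ratio} with $t\ge d$ has $|\partial\cA|\ge\binom t{d-1}$. This is clear for $d=1$.

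For $d\ge2$, let $\cA_v=\{A\setminus\{v\}\mid v\in A\in\cA\}$. Exactly $|\partial\cA_v|$ members of $\partial\cA$ contain $v$, and at least $|\cA_v|$ do not. As $\sum_v|\cA_v|=d|\cA|$ and $\sum_v|\partial\cA_v|=(d-1)|\partial\cA|$, some nonempty $\cA_v$ satisfies $(d-1)|\cA_v|\ge(t-d+1)|\partial\cA_v|$. This is \eqref{eq:ratio} with parameters $d-1$ and $t-1$, and therefore
\[
|\partial\cA|\ge|\cA_v|+|\partial\cA_v|\ge\frac t{d-1}|\partial\cA_v|\ge\frac t{d-1}\binom{t-1}{d-2}=\binom t{d-1}.\qedhere
\]
\end{proof}

\subsection{Forbidding systems}

The following is \cite[Definition 4.1]{CY24}, with the empty multiset included for convenience.

\begin{definition}
Fix a set $U$ and integers $0=c_0\le c_1\le\dots\le c_{d-1}$. A \emph{$(c_1,\dots,c_{d-1})$-forbidding system} labels each multiset of at most $d$ elements of $U$ as \emph{good} or \emph{bad}. The empty multiset must be good, and every multiset $A$ of size $k<d$ must satisfy the following.
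\begin{itemize}
\item If $A$ is bad, then $A+x$ is bad for every $x\in U$.
\item If $A$ is good, then $A+x$ is bad for exactly $c_k$ elements $x\in U$. We say that $A$ \emph{forbids} these elements.
\end{itemize}
A set $S\subseteq U$ is \emph{compatible} if it contains every element forbidden by a good multiset of fewer than $d$ elements of $S$. A tuple is good if its entries form a good multiset, and $S^{(k)}$ denotes the set of good $k$-tuples with entries in $S$.
\end{definition}

\begin{theorem}[cf.\ {\cite[Theorem 4.4]{CY24}}]\label{thm:KK}
Let $S_1,\dots,S_m$ be compatible sets in a $(c_1,\dots,c_{d-1})$-forbidding system. Put $\cF=\bigcup_iS_i^{(d)}$, and let $\partial\cF$ be the set of prefixes of length $d-1$ of members of $\cF$. If $|\cF|=\prod_{k=0}^{d-1}(t-c_k)$ for a real number $t>c_{d-1}$, then
\[|\partial\cF|\ge\prod_{k=0}^{d-2}(t-c_k).\]
\end{theorem}

In \cite{CY24} the sets $S_i^{(d)}$ are assumed to be disjoint, which we do not need. The statement there also formally allows $t=c_{d-1}$. This only adds the case $\cF=\emptyset$, in which the conclusion is either trivial or false.

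\begin{proof}
Prefixes of good tuples are good. Moreover, if $S$ is compatible and $k<d$, then each tuple in $S^{(k)}$ extends to exactly $|S|-c_k$ tuples in $S^{(k+1)}$. Discard every $S_i$ with $S_i^{(d)}=\emptyset$. The remaining sets satisfy $c_{d-1}<|S_i|<\infty$, and so $\partial\cF=\bigcup_iS_i^{(d-1)}$.

For a tuple $a$, let $f(a)$ and $s(a)$ count the tuples beginning with $a$ in $\cF$ and $\partial\cF$, respectively. We write $av$ for the tuple $a$ followed by the element $v$.

\begin{claim}\label{claim:step}
If $a$ has length $k\le d-2$ and $av$ is good, then $s(a)\ge f(av)+(c_{d-1}-c_k)s(av)$.
\end{claim}

\begin{proof}
Let $S^{(j)}[a]$ be the set of tuples in $S^{(j)}$ beginning with $a$. Every finite compatible set $S$ containing the entries of $av$ satisfies
\begin{equation}\label{eq:identity}
\bigl|S^{(d-1)}[a]\bigr|=\bigl|S^{(d)}[av]\bigr|+(c_{d-1}-c_k)\bigl|S^{(d-1)}[av]\bigr|,
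\end{equation}
because the three cardinalities are $(|S|-c_k)P$, $(|S|-c_{d-1})P$ and $P$, where $P=\prod_{j=k+1}^{d-2}(|S|-c_j)$. Such sets $S$ are closed under intersection, and $S^{(j)}\cap (S')^{(j)}=(S\cap S')^{(j)}$. By inclusion--exclusion, \eqref{eq:identity} remains true when each of its three sets is replaced by the corresponding union over all $S_i$ containing the entries of $av$. The union on the left has size at most $s(a)$, and those on the right have sizes $f(av)$ and $s(av)$.
\end{proof}

Call a tuple $a$ \emph{heavy} if $f(a)\ge(t-c_{d-1})s(a)>0$. We may assume that the empty tuple is heavy, since otherwise $|\partial\cF|>|\cF|/(t-c_{d-1})$ and we are done. Let $a$ be heavy of length $k\le d-2$. We have $f(a)=\sum_vf(av)$ and $s(a)=\sum_vs(av)$, where both sums run over the $v$ with $s(av)>0$. Hence some $av$ is heavy, and Claim~\ref{claim:step} gives
\[s(a)\ge(t-c_k)s(av).\]
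Start from the empty tuple and apply this for $k=0,\dots,d-2$. The first value of $s$ is $|\partial\cF|$ and the last is $1$, which proves the theorem.
\end{proof}

\section{A related problem inspired by joints}\label{sec:hyper}

For hypergraphs we again bound a second moment, this time by a map to pairs of edges as in \cite{BBGL25}. Fitch \cite{Fit18} used a similar count for the uncolored problem. The map can now be two-to-one, and we order the vertices to ensure that enough of its fibers are singletons. Unions are written by juxtaposition, so $Kuv=K\cup\{u,v\}$.

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Fix a linear order on the vertices. For each set $\Delta$ counted by $J$, let $r(\Delta)$, $g(\Delta)$ and $b(\Delta)$ be the largest vertices whose deletion from $\Delta$ leaves a red, green and blue edge, respectively. These three vertices are distinct. We call $\Delta-r(\Delta)$ the \emph{base} of $\Delta$.

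An ordered pair $(\Delta,\Delta')$ is \emph{admissible} if the two sets have the same base and $g(\Delta)\ne b(\Delta')$. For such a pair, write
\[x=r(\Delta),\qquad y=r(\Delta'),\qquad v=g(\Delta),\qquad u=b(\Delta'),\]
and write the base as $Kuv$ with $|K|=k-2$. The \emph{code} of the pair is $(Kux,Kvy)$, which consists of a green edge and a blue edge. The pair is \emph{special} if one of the following holds:
\begin{enumerate}
\item[(i)] $x=y$;
\item[(ii)] $x>y$ and $g(\Delta)=g(\Delta')$;
\item[(iii)] $x<y$ and $b(\Delta)=b(\Delta')$.
\end{enumerate}

\begin{claim}\label{claim:code}
An admissible pair shares its code with at most one other admissible pair, and a special pair shares it with none.
\end{claim}

\begin{proof}
The union of the two edges in the code has size $k+1$ exactly when $x=y$, and then it equals $\Delta=\Delta'$. So assume $x\ne y$. The code determines $K$, $\{u,x\}$ and $\{v,y\}$, and together with the base it determines the pair. Thus any other pair with this code has base $Kxv$, $Kuy$ or $Kxy$. The first option would give $\Delta$ a second base, and the second would do the same to $\Delta'$. The only candidate is therefore $(Kxyu,Kxyv)$, with $g(Kxyu)=y$ and $b(Kxyv)=x$.

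In case (ii), the edge $Kuy$ is green, so $g(Kxyu)\ge x>y$. In case (iii), the edge $Kvx$ is blue, so $b(Kxyv)\ge y>x$. Either way the candidate is excluded.
\end{proof}

Fix a red edge $e$, and let $t_e$ be the number of sets $\Delta$ with base $e$. For $w\in e$, suppose that $p_w$ of these sets have $g(\Delta)=w$ and $q_w$ have $b(\Delta)=w$. There are $t_e^2-\sum_wp_wq_w$ admissible pairs with base $e$. A pair with base $e$ that agrees in $g$ or in $b$ is automatically admissible, so the number of special pairs with base $e$ is
\[t_e+\sum_w\binom{p_w}2+\sum_w\binom{q_w}2=\sum_w\frac{p_w^2+q_w^2}2\ge\sum_wp_wq_w.\]
These two counts add up to at least $t_e^2$. By Claim~\ref{claim:code}, the total number of admissible pairs plus the total number of special pairs is at most $2GB$. Hence
\[J^2=\Bigl(\sum_et_e\Bigr)^2\le R\sum_et_e^2\le 2RGB.\qedhere\]
\end{proof}

The constant is sharp for every $k$. Adding the same $k-2$ new vertices to all edges of a properly $3$-edge-colored $K_4$ gives $R=G=B=2$ and $J=4$.

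\end{document}
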